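\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PoS}{\ensuremath{\mathrm{PoS}}}
\newcommand{\LPoS}{\ensuremath{\mathrm{LPoS}}}
\newcommand{\Sweep}{\textsc{Sweep}}

\begin{document}

\title{The Price of Stability of Lotteries Is Constant\\[8pt]
\large or: What can a matchmaker achieve with a pair of dice?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The price of stability of metric minimum-cost matching is polynomial in the number of players, and that of network design is logarithmic, even if players ignore improvements by a constant factor $\alpha$. We show that for every $\alpha>1$, the dependence on the number of players disappears when outcomes may be random and players compare expected costs. Every metric graph has an $\alpha$-stable lottery over perfect matchings within a factor $1+\frac{2}{\alpha-1}+\frac{2}{3(\alpha-1)^2}$ of optimal. In network design, directed or weighted, the price of stability is exactly $\frac{\alpha}{\alpha-1}$ for $\alpha$-approximate mixed Nash equilibria and exactly $\alpha\ln\frac{\alpha}{\alpha-1}$ for $\alpha$-approximate coarse correlated equilibria.
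\end{abstract}

\noindent\textbf{Keywords:} price of stability, stable matching, lotteries, metric costs, network design, approximate equilibria.

\section{Introduction}

The \emph{price of stability} (\PoS) compares the cheapest outcome that selfish players will accept with the cheapest outcome of all. It measures what is lost by a planner who may propose a solution but cannot enforce it. In two basic models, this loss grows with the population.

The first is the matching model of Emek, Langner, and Wattenhofer~\cite{ELW}. The players are $2n$ vertices of a metric graph, and each pays the distance to her partner. A perfect matching is \emph{$\alpha$-stable} if no two players can both gain a factor of more than $\alpha$ by pairing up. The \PoS{} is then $\Theta(n^{\log(1+1/(2\alpha))})$.\footnote{We write $\log$ for the binary logarithm and $\ln$ for the natural one.} To make it constant, the players must tolerate a factor $\alpha=\Omega(\log n)$.

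The second is the network design game of Anshelevich et al.~\cite{ADK}, the standard example for this notion. Each of $n$ players chooses a path, and the cost of an edge is split among its users. In directed networks, the \PoS{} is the harmonic number $H_n$. For $\alpha$-approximate pure equilibria it is still at least $H_n/\alpha$, so a constant \PoS{} again requires logarithmic tolerance.

We prove that an arbitrarily small tolerance suffices in both models, provided that the planner may propose a random outcome. Throughout the paper, $\alpha=1+\eps$. The worst-case \PoS{} is as follows; the bounds in the last column are new and hold for every $\alpha>1$.

\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l|c|c|c}
& random, & deterministic, & random, \\[-5pt]
& $\alpha=1$ & constant $\alpha>1$ & $\alpha=1+\eps$ \\ \hline
metric matching & $\Theta(n^{\log(3/2)})$ & $\Theta(n^{\log(1+1/(2\alpha))})$ & $\le 1+\frac{2}{\eps}+\frac{2}{3\eps^2}$ \\
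network design, independent & $H_n$ & $\Theta(\log n)$ & $=1+\frac1\eps$ \\
network design, correlated & $H_n$ & $\Theta(\log n)$ & $=\alpha\ln(1+\frac1\eps)$
\end{tabular}
\end{center}

\noindent
Thus neither randomness nor constant tolerance changes the picture much on its own, while together they remove the dependence on $n$.

For matchings, we prove more than stability. Given \emph{any} perfect matching $S$, we efficiently construct a lottery in which every player pays, in expectation, at most $\alpha$ times what she pays in $S$, and whose total cost obeys the bound in the table. For this stronger guarantee the bound is exactly optimal, for every $\alpha$. If $S$ is stable, then the lottery withstands coalitions of any size, even those that run lotteries of their own. For network design, the upper bounds cover arbitrary strategy sets and weighted players, and the bound for independent randomization covers every budget-balanced sharing rule.

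One idea underlies all three bounds. A player who could secure a cost $b$ is willing to spend about $\eps b$ on an expensive outcome that occurs with small probability. We let her leave the optimal solution only after she has spent this allowance. The total spending is limited by the cost of the solution being paid for. Hence the outside options of all players who leave are, taken together, bounded in terms of the optimum and $\eps$.

Our guarantees are \emph{ex ante}: players decide before the outcome is drawn, or the lottery is read as a rotation over time. This is necessary, since the deterministic lower bounds return if every realized matching, or every strategy that is played, must pass the stability test. We also leave one quantity open. For $\alpha$-stability of lotteries alone, we determine the \PoS{} as $1+\Theta(1/\alpha)$ for $\alpha\ge2$, but as $\eps\to0$ we only place it between $\Omega(\eps^{-0.16})$ and $O(\eps^{-2})$.

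\paragraph{Related work.}
Stable matchings are due to Gale and Shapley~\cite{GS}, and $\alpha$-stability for geometric preferences is due to Arkin et al.~\cite{ABE}. The lower bounds of~\cite{ELW} use the line graphs with which Reingold and Tarjan~\cite{RT} analyzed the greedy matching heuristic. We use these graphs in Sect.~\ref{sec:stablelower}.

Our stability notion for lotteries is the cost version of the one studied by Caragiannis, Filos-Ratsikas, Kanellopoulos, and Vaish~\cite{CFKV}, building on Anshelevich, Das, and Naamad~\cite{ADN}; see also~\cite{CRS}. These papers maximize utility. There, approximate stability is compatible with an $\eps$ fraction of the optimal welfare~\cite{CFKV}, since one can play the optimum with probability $\eps$ and a stable matching otherwise. For costs such a mixture is of no use, because it keeps a $1-\eps$ fraction of the cost of the stable matching.

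Protecting every vertex while keeping the total weight small is the theme of shallow-light trees~\cite{ABP,KRY}. Theorem~\ref{thm:dom} can be viewed as their counterpart for matchings, where randomness becomes necessary. Our algorithm adds an edge when a growing account can pay for it, as in the method of Goemans and Williamson~\cite{GW}.

Approximate \emph{pure} equilibria of weighted network design games were studied by Chen and Roughgarden~\cite{CR} and by Giannakopoulos and Po\c{c}as~\cite{GP}. Their bounds on the \PoS{} depend logarithmically on the total weight. A long line of work treats exact pure equilibria in undirected networks (e.g., \cite{Li,BFM}); our results do not bear on that question. For congestion games with linear latencies, the \PoS{} of correlated and of approximate equilibria was analyzed in~\cite{CK,CKS}. The step in Sect.~\ref{sec:cce} that turns dual multipliers into strategies goes back to Hart and Schmeidler~\cite{HS}, and our lower bounds for network design analyze a rescaled version of the example in~\cite{ADK}.

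\section{Setting and Preliminaries}

\paragraph{Matchings.}
Let $G$ be a complete graph on $2n$ vertices, or a complete bipartite graph with sides $U_1,U_2$ of size $n$, with positive edge weights $w$. We assume that $G$ is \emph{metric}: no edge is heavier than a path joining its endpoints. For an edge set $F$, let $c(F)=\sum_{e\in F}w(e)$. Matchings are perfect unless we say otherwise. We write $M(v)$ for the partner of $v$ in $M$, put $c_M(v)=w(v,M(v))$, and fix a minimum-cost matching $M^*$.

A \emph{lottery} $\mu$ is a probability distribution over matchings. Its cost is $c(\mu)=\E[c(M)]$, and the cost of a vertex is $c_\mu(v)=\E[c_M(v)]$, where $M$ is drawn from $\mu$.

\begin{definition}[$\alpha$-Stable Lottery]
A lottery $\mu$ is \emph{$\alpha$-stable} if every edge $(u,v)$ satisfies
\[
\min\{c_\mu(u),c_\mu(v)\}\le\alpha\cdot w(u,v).
\]
Let $\LPoS_\alpha(G)$ be the minimum of $c(\mu)/c(M^*)$ over all $\alpha$-stable lotteries, and let $\LPoS_\alpha$ be its supremum over metric graphs of all sizes.
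\end{definition}

For a lottery concentrated on one matching, this is the definition of~\cite{ELW}. A $1$-stable matching is simply called \emph{stable}. One is obtained by repeatedly matching the endpoints of a lightest edge between unmatched vertices.

\begin{definition}[$\alpha$-Domination]
A lottery $\mu$ \emph{$\alpha$-dominates} a matching $S$ if $c_\mu(v)\le\alpha\cdot c_S(v)$ for every vertex $v$.
\end{definition}

\begin{observation}\label{obs:core}
Suppose that $\mu$ $\alpha$-dominates a stable matching $S$. For every nonempty vertex set $K$ and every lottery $\nu$ over the perfect matchings of $K$, some $u\in K$ has $c_\mu(u)\le\alpha\cdot c_\nu(u)$. In particular, $\mu$ is $\alpha$-stable.
\end{observation}
\begin{proof}
Choose $u\in K$ minimizing $c_S(u)$. Since $S$ is stable, every edge $(u,v)$ with $v\in K$ has weight at least $\min\{c_S(u),c_S(v)\}=c_S(u)$. Hence $c_\nu(u)\ge c_S(u)\ge c_\mu(u)/\alpha$.
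\end{proof}

\paragraph{Cost sharing.}
A \emph{cost-sharing game} has $n$ players and a finite set of resources, where resource $e$ has cost $c_e\ge0$. A strategy of player $i$ is a set of resources, taken from a given family. In a profile $s=(s_1,\dots,s_n)$, the users of each used resource $e$ pay nonnegative shares that sum to $c_e$, and other players pay nothing for $e$. The shares may depend on $s$ arbitrarily. Let $c_i(s)$ be the total payment of player $i$, and let $c(s)=\sum_i c_i(s)$. We fix a profile $o$ minimizing $c$.

The game is \emph{proportional} if the players have positive weights and each resource is split in proportion to the weights of its users. In a \emph{network design game}, the resources are the edges of a graph, the strategies of a player are the paths between her two terminals, and the game is proportional. The classical case has unit weights.

\begin{definition}[Approximate Equilibria]
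A distribution over profiles $s$ is an \emph{$\alpha$-approximate coarse correlated equilibrium} if
\[
\E[c_i(s)]\le\alpha\cdot\E[c_i(a,s_{-i})]
\]
for every player $i$ and every strategy $a$ of hers. If, moreover, $s_1,\dots,s_n$ are independent, it is an \emph{$\alpha$-approximate mixed Nash equilibrium}. Its cost is $\E[c(s)]$.
\end{definition}

\section{Price of Stability of Matching Lotteries}

This section proves two theorems. Put
\[
f(\alpha)=1+\frac{2}{\eps}+\frac{2}{3\eps^2},\qquad \rho=\frac{\alpha}{\eps}=1+\frac1\eps .
\]

\begin{theorem}\label{thm:dom}
Let $\alpha>1$. Every matching $S$ of a metric graph is $\alpha$-dominated by a lottery of cost at most $f(\alpha)\cdot c(M^*)$. The lottery is supported on at most $n+1$ matchings and can be computed from $S$ and $M^*$ with $O(n^2)$ arithmetic operations. For no $\alpha>1$ can $f(\alpha)$ be replaced by a smaller number, even for bipartite graphs on the real line.
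\end{theorem}

\begin{theorem}\label{thm:stable}
For every $\alpha>1$,
\[
1+\frac{1}{4\alpha}\ \le\ \LPoS_\alpha\ \le\ f(\alpha).
\]
Moreover, $\LPoS_{1+\eps}=\Omega(\eps^{-0.16})$ for $0<\eps\le1$. For $\alpha=1$, the supremum of $\LPoS_1(G)$ over metric graphs with $2n=2^k$ vertices is $\Theta(n^{\log(3/2)})$.
\end{theorem}

The algorithm behind Theorem~\ref{thm:dom} appears in Sect.~\ref{sec:alg}, its cost is bounded in Sect.~\ref{sec:cost}, and Sect.~\ref{sec:tight} shows that the bound is exact. Taking $S$ stable and applying Observation~\ref{obs:core} gives $\LPoS_\alpha\le f(\alpha)$. The rest of Theorem~\ref{thm:stable} is proved in Sect.~\ref{sec:stablelower}.

\subsection{Sweep Algorithm for Dominating Lotteries}\label{sec:alg}

The algorithm maintains a set $L\subseteq S$ of \emph{locked} edges. A vertex is \emph{free} if no locked edge covers it. Consider the multigraph formed by $M^*$ and $L$. Free vertices have degree one in it and all others have degree two. Its components are therefore alternating cycles and alternating paths. Each path joins two free vertices and begins and ends with an edge of $M^*$. Let $P(L)$ match the two ends of every path. The paths have an odd number of edges, so in the bipartite case the ends lie on opposite sides. Thus $L\cup P(L)$ is a perfect matching. Since the paths are edge-disjoint and $G$ is metric,
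\begin{equation}\label{eq:complete}
c(P(L))\le c(M^*)+c(L).
\end{equation}

Algorithm \Sweep{} runs a clock $t$ from $\eps$ to $\alpha$, starting with no locked edges. Let $L_t$ be the set of edges locked by time $t$, and let $M_t=L_t\cup P(L_t)$. Every vertex keeps an \emph{account} of what she has paid so far,
\[
A_v(t)=\int_\eps^t c_{M_\tau}(v)\,d\tau .
\]
An edge $e\in S$ is locked, permanently, at the first time $t_e$ at which one of its endpoints $v$ satisfies
\[
A_v(t_e)=t_e\cdot w(e).
\]
The output is the lottery $\mu$ that draws $t$ uniformly from $[\eps,\alpha]$ and returns $M_t$.

\begin{lemma}\label{lem:valid}
The lottery $\mu$ $\alpha$-dominates $S$. It is supported on at most $n+1$ matchings and is computed with $O(n^2)$ arithmetic operations.
\end{lemma}
\begin{proof}
Let $e$ be the edge of $S$ at $v$. Initially $A_v(\eps)=0<\eps\,w(e)$, so by continuity $A_v(t)\le t\,w(e)$ up to the moment when $e$ is locked. From that moment on, both sides grow at rate $w(e)$. Since the clock interval has length one, $c_\mu(v)=A_v(\alpha)\le\alpha\,w(e)$.

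The matching changes only when an edge is locked, which happens at most $n$ times. Between these events the accounts are linear in $t$. Hence the next event and the next matching are found with $O(n)$ operations.
\end{proof}

\subsection{Cost Analysis}\label{sec:cost}

Locking an edge makes the free vertices pay more, which leads to further locks. The next lemma bounds this feedback. Write $g(t)=c(M^*)+c(L_t)$.

\begin{lemma}\label{lem:growth}
For all $t\in[\eps,\alpha]$, we have $g(t)\le(t/\eps)^2\,c(M^*)$.
\end{lemma}
\begin{proof}
By \eqref{eq:complete}, the free vertices together pay at rate at most $2g(\tau)$ at time $\tau$. Every $e\in L_t$ has an endpoint who paid exactly $t_e\,w(e)$ while she was free, and these endpoints are distinct. Therefore
\[
t\,c(L_t)-\int_\eps^t c(L_\tau)\,d\tau\;=\;\sum_{e\in L_t}t_e\,w(e)\;\le\;2\int_\eps^t g(\tau)\,d\tau .
\]
Substituting $c(L_\tau)=g(\tau)-c(M^*)$ yields
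\[
t\,g(t)\;\le\;Y(t):=\eps\,c(M^*)+3\int_\eps^t g(\tau)\,d\tau .
\]
The function $Y$ is continuous and piecewise linear, and $Y'(t)=3g(t)\le3Y(t)/t$ away from its breakpoints. Hence $Y(t)/t^3$ is non-increasing. It follows that $Y(t)\le(t/\eps)^3\,\eps\,c(M^*)$, and dividing by $t$ proves the lemma.
\end{proof}

By \eqref{eq:complete}, $c(M_t)\le c(L_t)+g(t)=2g(t)-c(M^*)$. So every matching in the support costs at most $(2\rho^2-1)\,c(M^*)$, and
\[
\frac{c(\mu)}{c(M^*)}\le\int_\eps^{1+\eps}\Big(\frac{2t^2}{\eps^2}-1\Big)dt
=\frac{2(3\eps^2+3\eps+1)}{3\eps^2}-1=f(\alpha).
\]
With Lemma~\ref{lem:valid}, this is the upper bound of Theorem~\ref{thm:dom}.

\subsection{Tight Lower Bound for Domination}\label{sec:tight}

Fix an integer $m\ge1$ and put $D_j=\rho^{2j/m}$ for $0\le j\le m$. We place $4m+2$ vertices on the real line and let the weights be their distances:
\begin{itemize}
\item for $0\le j\le m$, a vertex $a_j\in U_1$ at $-D_j/2$ and a vertex $b_j\in U_2$ at $D_j/2$;
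\item for $1\le j\le m$, a vertex $a'_j\in U_2$ at $-D_j/2$ and a vertex $b'_j\in U_1$ at $D_j/2$.
\end{itemize}
The resulting edges of weight zero are dealt with at the end. Matching $a_0$ with $b_0$, and every other vertex with her co-located twin, shows that $c(M^*)\le1$. Let $S$ consist of $(a_m,b_m)$ and the edges $(a_{j-1},a'_j)$ and $(b_{j-1},b'_j)$ for $1\le j\le m$. The latter two have weight $\sigma_j=(D_j-D_{j-1})/2$.

Define multipliers
\[
\lambda(D)=\tfrac23\big(\rho^3D^{-3/2}-1\big),\qquad \lambda_j=\lambda(D_j).
\]
They decrease to $\lambda_m=0$, and $1+\frac32\lambda(D)+D\lambda'(D)=0$. By differentiation, the last identity gives
\begin{equation}\label{eq:flat}
\big(\tfrac12+\lambda(D)\big)D+\tfrac12\int_1^D(1+\lambda(x))\,dx=\tfrac12+\lambda_0\qquad\text{for all }D\ge1 .
\end{equation}

\begin{lemma}\label{lem:dual}
Every matching $M$ of this graph satisfies
\[
c(M)+\sum_{j=0}^m\lambda_j\big(c_M(a_j)+c_M(b_j)\big)\ge1+2\lambda_0 .
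\]
\end{lemma}
\begin{proof}
The positive half-line holds more vertices of $U_2$ than of $U_1$, so some $b_j$ is matched across the origin. Let $j$ be the least such index. Likewise, let $i$ be the least index for which $a_i$ is matched across the origin. The partner of $b_j$ is some $a_{i'}$ with $i'\ge i$, and symmetrically for $a_i$. Thus $c_M(a_i)$ and $c_M(b_j)$ are both at least $(D_i+D_j)/2$. The edges that cross the origin therefore contribute at least
\[
(1+\lambda_i+\lambda_j)\,\frac{D_i+D_j}{2}\ \ge\ \big(\tfrac12+\lambda_i\big)D_i+\big(\tfrac12+\lambda_j\big)D_j
\]
to the left-hand side. Here we used $(\lambda_i-\lambda_j)(D_j-D_i)\ge0$.

Now let $1\le l\le j$. The $l$ vertices $b_0,\dots,b_{l-1}$ are matched within the positive half-line, and at most $l-1$ of them are matched to $b'_1,\dots,b'_{l-1}$. So some $b_h$ with $h<l$ has an edge that covers the interval $[D_{l-1}/2,D_l/2]$. The length of this edge is counted with coefficient $1+\lambda_h\ge1+\lambda_{l-1}$. The intervals for different $l$ have disjoint interiors, so the edges within the positive half-line contribute at least
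\[
\sum_{l=1}^j(1+\lambda_{l-1})\,\sigma_l\ \ge\ \tfrac12\int_1^{D_j}(1+\lambda(x))\,dx .
\]
The same holds on the negative half-line with $i$ in place of $j$. Adding the three contributions and applying \eqref{eq:flat} at $D_i$ and at $D_j$ completes the proof.
\end{proof}

Let $\mu$ be a lottery that $\alpha$-dominates $S$. Taking expectations in Lemma~\ref{lem:dual} gives
\[
c(\mu)\ge1+2\lambda_0-2\alpha\sum_{l=1}^m\lambda_{l-1}\sigma_l .
\]
As $m\to\infty$, the quantity $2\sum_l\lambda_{l-1}\sigma_l$ tends to $\int_1^{\rho^2}\lambda(D)\,dD=\frac23(\rho-1)^2(2\rho+1)$. Since $\alpha(\rho-1)=\rho$, the lower bound tends to
\[
1+\tfrac43(\rho^3-1)-\tfrac23\rho(\rho-1)(2\rho+1)=1+\tfrac23(\rho-1)(\rho+2)=f(\alpha).
\]
To make the weights positive, move every primed vertex a small distance $\eta$ towards the origin. For fixed $m$ and $\alpha$, this changes the bound on $c(M^*)$, the inequality of Lemma~\ref{lem:dual}, and the weights in $S$ by $O(\eta)$. Letting $\eta\to0$ and then $m\to\infty$ finishes the proof of Theorem~\ref{thm:dom}.

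\subsection{Lower Bound for Stability}\label{sec:stablelower}

Fix $\gamma\in(0,1)$. The Reingold--Tarjan graph $R^1$ consists of two points of the line at distance $1$. The graph $R^{k+1}$ consists of two copies of $R^k$, separated by a gap of $\gamma$ times their diameter. So $R^k$ has $2^k$ vertices and diameter $\Delta_k=(2+\gamma)^{k-1}$, and $c(M^*)\le2^{k-1}$. What follows applies both to the complete graph and to the bipartite graph whose sides alternate along the line.

Consider one of the copies of $R^j$ from which $R^k$ is built, with vertices $x_1<\dots<x_{2^j}$. A matching \emph{seals} this copy if it contains $(x_{2i},x_{2i+1})$ for all $1\le i<2^{j-1}$. Given an $\alpha$-stable lottery on $R^k$, let $q_j$ be the largest probability, over the copies of $R^j$, that the copy is not sealed.

\begin{lemma}\label{lem:seal}
We have $q_1=0$ and $q_{j+1}\le2q_j+\frac{\gamma}{1-\gamma}(\eps+2q_j)$.
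\end{lemma}
\begin{proof}
Copies of $R^1$ are always sealed. Take a copy of $R^{j+1}$, and let $(u,v)$ be the edge across its central gap. By stability, one of its endpoints, say $u$, has expected cost at most $\alpha\gamma\Delta_j$.

Let $B$ be the event that both halves are sealed, so that $\Pr[B]\ge1-2q_j$. Let $B'\subseteq B$ be the event that in addition $u$ is not matched to $v$. On $B\setminus B'$, the copy is sealed and $u$ pays $\gamma\Delta_j$. On $B'$, the partner of $u$ is an outer end of the copy or lies outside it, so $u$ pays at least $\Delta_j$. Hence $\gamma\Pr[B]+(1-\gamma)\Pr[B']\le\alpha\gamma$, which gives $\Pr[B']\le\frac{\gamma}{1-\gamma}(\eps+2q_j)$.
\end{proof}

A matching that seals all of $R^k$ must match its two ends to each other, and so it costs $2\Delta_k-2^{k-1}$. Every other matching costs at least $c(M^*)$. Therefore every $\alpha$-stable lottery $\mu$ satisfies
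\[
\frac{c(\mu)}{c(M^*)}\ \ge\ 1+2(1-q_k)\Big(\big(1+\tfrac\gamma2\big)^{k-1}-1\Big).
\]
Three choices of parameters complete the proof of Theorem~\ref{thm:stable}.
\begin{itemize}
\item Take $k=2$ and $\gamma=1/(2\alpha)$. Then $q_2\le\eps/(2\alpha-1)\le1/2$, and the ratio is at least $1+1/(4\alpha)$.
\item For $0<\eps\le1$, take $\gamma=1/2$ and choose $k$ with $4^{k-1}\le1/\eps<4^k$. Then $q_{j+1}\le4q_j+\eps$, so $q_k\le1/3$. The ratio is $\Omega((5/4)^k)$, and $\log_4(5/4)>0.16$.
\item For $\eps=0$, we get $q_k=0$ for every $\gamma<1$. Letting $\gamma\to1$ gives a ratio of $\Omega(n^{\log(3/2)})$. This is matched by the upper bound of~\cite{ELW}, which states that every stable matching costs $O(n^{\log(3/2)})\cdot c(M^*)$.
\end{itemize}

\section{Price of Stability in Cost-Sharing Games}

We now turn to unilateral deviations. A player's outside option is no longer a fixed number, as it depends on what the others do. We therefore replace the clock of \Sweep{} by a fixed point in the independent case and by linear programming duality in the correlated case.

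\begin{theorem}\label{thm:sharing}
Let $\alpha>1$.
\begin{enumerate}
\item Every cost-sharing game has an $\alpha$-approximate mixed Nash equilibrium of cost at most $\frac{\alpha}{\alpha-1}\cdot c(o)$.
\item Every proportional cost-sharing game has an $\alpha$-approximate coarse correlated equilibrium of cost at most $\alpha\ln\frac{\alpha}{\alpha-1}\cdot c(o)$.
\end{enumerate}
Neither factor can be improved, even for directed network design games with unit weights and a common sink.
\end{theorem}

\subsection{Mixed Nash Equilibria}\label{sec:nash}

The only property of cost sharing needed for the first part is that, in every profile $s$,
\begin{equation}\label{eq:loyal}
\sum_{i\,:\,s_i=o_i}c_i(s)\le c(o).
\end{equation}
This holds because the players in the sum pay only for resources used in $o$. The argument below thus applies to every finite game with nonnegative costs that satisfies \eqref{eq:loyal}.

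For a profile $x$ of mixed strategies, let $b_i(x)$ be the expected cost of a best response of player $i$ to $x_{-i}$. Let $h_i(x)\ge b_i(x)$ be her expected cost when she plays $o_i$. Call $p\in[0,1]$ \emph{admissible} for $i$ at $x$ if
\begin{equation}\label{eq:admissible}
p\,h_i(x)\le(\eps+p)\,b_i(x),\qquad\text{with equality if }p<1 .
\end{equation}
In words, she puts as much probability on $o_i$ as she can tolerate.

\begin{lemma}\label{lem:fixed}
There is a mixed profile $x$ in which every player $i$ plays $o_i$ with a probability $p_i$ that is admissible at $x$, and with the remaining probability plays a mixed best response to $x_{-i}$.
\end{lemma}
\begin{proof}
Let $\Phi_i(x)$ be the set of mixed strategies $p\,o_i+(1-p)\,y$, where $p$ is admissible for $i$ at $x$ and $y$ is a mixed best response to $x_{-i}$.

If $h_i(x)=0$, then $o_i$ is a best response, every $p$ is admissible, and $\Phi_i(x)$ is the set of all mixed best responses. Otherwise exactly one $p$ is admissible. It is $p=1$ if $h_i(x)\le\alpha\,b_i(x)$, and $p=\eps\,b_i(x)/(h_i(x)-b_i(x))$ if not. In both cases, $\Phi_i(x)$ is nonempty and convex.

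The functions $b_i$ and $h_i$ are continuous, so the conditions on the triple $(x,p,y)$ define a compact set. Hence $\Phi_i$ has a closed graph. Kakutani's theorem provides a profile $x$ with $x_i\in\Phi_i(x)$ for all $i$.
\end{proof}

Take such an $x$ and omit it from the notation. By \eqref{eq:admissible}, the expected cost of player $i$ is
\[
p_ih_i+(1-p_i)\,b_i\le(\eps+p_i)\,b_i+(1-p_i)\,b_i=\alpha\,b_i .
\]
So $x$ is an $\alpha$-approximate mixed Nash equilibrium. If $p_i<1$, then the equality in \eqref{eq:admissible} gives $b_i\le p_ih_i/\eps$. Hence, whatever $p_i$ is, player $i$ pays at most $(1+1/\eps)\,p_ih_i$ in expectation. Finally, $p_i\le\Pr[s_i=o_i]$, so independence and \eqref{eq:loyal} give
\[
\sum_ip_ih_i\le\E\Big[\sum_{i\,:\,s_i=o_i}c_i(s)\Big]\le c(o).
\]
This proves the first upper bound of Theorem~\ref{thm:sharing}.

\subsection{Coarse Correlated Equilibria}\label{sec:cce}

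Finding the cheapest $\alpha$-approximate coarse correlated equilibrium is a linear program, which is feasible because a mixed Nash equilibrium exists. By duality, its value is the maximum over multipliers $\lambda_{i,a}\ge0$ of $\min_s\Lambda(s)$, where
\[
\Lambda(s)=c(s)+\sum_{i,a}\lambda_{i,a}\big(c_i(s)-\alpha\,c_i(a,s_{-i})\big).
\]
The second upper bound therefore follows from the next lemma.

\begin{lemma}\label{lem:lagrange}
In a proportional game, for all nonnegative multipliers there is a random profile $s$ with $\E[\Lambda(s)]\le\alpha\ln\rho\cdot c(o)$.
\end{lemma}
\begin{proof}
Let $\lambda_i=\sum_a\lambda_{i,a}$. Draw a strategy $y_i$ for each player, choosing $a$ with probability $\lambda_{i,a}/\lambda_i$; if $\lambda_i=0$, put $y_i=o_i$. Draw a threshold $z\in[0,1/\eps]$ with
\[
\Pr[z<\lambda]=\frac{\alpha\lambda}{1+\lambda}\qquad(0\le\lambda\le1/\eps).
\]
All draws are independent. Player $i$ is \emph{released} if $\lambda_i>z$. Released players play $s_i=y_i$, and the others play $s_i=o_i$.

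Since $y_i$ is independent of $s_{-i}$, we have $\E[\Lambda(s)]=\sum_i\E[T_i]$, where
\[
T_i=(1+\lambda_i)\,c_i(s)-\alpha\lambda_i\,c_i(y_i,s_{-i}).
\]
We split $T_i$ into the contributions of the individual resources. A released player contributes $1+\lambda_i-\alpha\lambda_i=1-\eps\lambda_i$ times her share of each resource.

Suppose first that $e$ is used in $o$. A released player contributes at most her share of $e$, and any other player contributes at most $1+\lambda_i\le1+z$ times her share. So the total contribution of $e$ is at most $(1+z)\,c_e$.

Now suppose that $e$ is not used in $o$. Condition on $y_1,\dots,y_n$, and let $d_i(z)$ be the share of $e$ that player $i$ pays in the profile $(y_i,s_{-i})$. Only released players use $e$ in $s$, and the set of released players shrinks as $z$ grows. Since sharing is proportional, $d_i$ is non-decreasing. The contribution of $e$ to $T_i$ is $\kappa_i(z)\,d_i(z)$, where
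\[
\kappa_i(z)=\begin{cases}1-\eps\lambda_i&\text{if }z<\lambda_i,\\ -\alpha\lambda_i&\text{if }z\ge\lambda_i.\end{cases}
\]
If $\lambda_i\ge1/\eps$, this contribution is never positive. Otherwise, monotonicity gives $\kappa_i(z)\,d_i(z)\le\kappa_i(z)\,d_i(\lambda_i)$ on both sides of $\lambda_i$, and
\[
\E[\kappa_i(z)]=(1+\lambda_i)\Pr[z<\lambda_i]-\alpha\lambda_i=0 .
\]
Hence the expected contribution of $e$ is at most zero.

Altogether, $\E[\Lambda(s)]\le(1+\E[z])\,c(o)$, and
\[
\E[z]=\int_0^{1/\eps}\Big(\frac{\alpha}{1+\lambda}-\eps\Big)d\lambda=\alpha\ln\rho-1 .\qedhere
\]
\end{proof}

\subsection{Lower Bounds}\label{sec:sharinglower}

For $\delta\in(0,1)$, let $\Gamma_{n,\delta}$ be the following game with unit weights. Player $i\in\{1,\dots,n\}$ chooses between a private resource of cost $\delta/i$ and a common resource of cost $1$. To realize it as a directed network, join each source to the sink by its private edge and to a hub by an edge of cost zero, and join the hub to the sink by the common edge. We have $c(o)\le1$. Comparing with the private resource shows that every equilibrium of either kind satisfies
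\begin{equation}\label{eq:private}
\E[c_i(s)]\le\alpha\delta/i\qquad\text{for all }i .
\end{equation}

This game also explains the negative statements in the introduction. Among the players who ever use the common resource, let $i$ have the largest index. She pays at least $1/i$ whenever she uses it. For $\alpha=1$, this contradicts \eqref{eq:private}. For $\delta<1/\alpha$, it contradicts the requirement that every strategy played be within a factor $\alpha$ of a best response. In both cases nobody uses the common resource, and the cost is $\delta H_n$.

The next two lemmas complete the proof of Theorem~\ref{thm:sharing}.

\begin{lemma}\label{lem:nashlower}
Fix $\alpha>1$ and $\xi>0$. If $\delta$ is small enough and $n$ is then large enough, every $\alpha$-approximate mixed Nash equilibrium of $\Gamma_{n,\delta}$ costs at least $1+1/\eps-\xi$.
\end{lemma}
\begin{proof}
Put $\eta=\sqrt\delta$ and $\zeta=\eps\eta/(1-\eta)$, and assume $\eta<1/9$ and $\zeta<1$. Let $p_i$ be the probability that player $i$ uses the common resource, let $N$ be the number of its users, and let $k=\E[N]$. Let $h_i$ be the expected cost of player $i$ given that she uses it. Jensen's inequality gives $h_i\ge1/(1+k)$, and \eqref{eq:private} becomes
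\begin{equation}\label{eq:budget}
p_ih_i\le(\eps+p_i)\,\delta/i .
\end{equation}
Call player $i$ \emph{late} if $i\ge\eta(1+k)$, and \emph{early} otherwise. A late player has $\delta/i\le\eta h_i$, so \eqref{eq:budget} implies $p_i\le\zeta$. Her expected payment for her private resource is therefore at least $(1-\zeta)\,\delta/i$.

If $k<1/\eta$, then every player $i\ge2$ is late. The cost is then at least $(1-\zeta)\,\delta\,(H_n-1)$, which exceeds $1+1/\eps$ for large $n$.

Suppose that $k\ge1/\eta$. Then $\sum_ip_ih_i=\Pr[N\ge1]\ge1-e^{-k}\ge1-\eta$. Chebyshev's inequality gives $\Pr[N<k/2]\le4/k\le4\eta$. There are at most $\eta(1+k)\le2\eta k$ early players, so their expected total payment for the common resource is at most $2\eta k/(k/2)+4\eta=8\eta$. Hence $\sum_{i\text{ late}}p_ih_i\ge1-9\eta$. By \eqref{eq:budget}, $\sum_{i\text{ late}}\delta/i\ge(1-9\eta)/(\eps+\zeta)$. The cost is thus at least
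\[
1-\eta+\frac{(1-\zeta)(1-9\eta)}{\eps+\zeta},
\]
which tends to $1+1/\eps$ as $\delta\to0$.
\end{proof}

\begin{lemma}\label{lem:ccelower}
Fix $\alpha>1$ and $\delta\in(0,1)$. As $n\to\infty$, every $\alpha$-approximate coarse correlated equilibrium of $\Gamma_{n,\delta}$ costs at least $\alpha\ln\rho-2\delta\rho-o(1)$.
\end{lemma}
\begin{proof}
Let $\omega(y)=\max\{1,\rho\,(y/n)^\delta\}$ for $y>0$. The function $\omega$ is non-decreasing and $\omega(y)/y^\delta$ is non-increasing. In particular, $\omega(y)/y$ is decreasing, and $\omega'(y)\le\delta\,\omega(y)/y$ wherever the derivative exists. We claim that for large $n$, every profile $s$ satisfies
\begin{equation}\label{eq:weighted}
\sum_i\omega(i)\,c_i(s)\ge\rho\,(1-2\delta).
\end{equation}
If nobody uses the common resource, the sum is at least $\delta H_n\ge\rho$. If $m\ge1$ players use it, then by the two monotonicity properties, the sum is smallest when these are players $1,\dots,m$. It is therefore at least
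\begin{align*}
\frac1m\sum_{i\le m}\omega(i)+\sum_{i>m}\frac{\delta\,\omega(i)}{i}
&\ge\frac1m\int_0^m\omega(m)\Big(\frac ym\Big)^{\delta}dy+\int_{m+1}^{n+1}\omega'(y)\,dy\\
&\ge\frac{\omega(m)}{1+\delta}+\rho-2^\delta\,\omega(m).
\end{align*}
Since $\omega(m)\le\rho$ and $0\le2^\delta-1/(1+\delta)\le2\delta$, this proves \eqref{eq:weighted}.

Taking expectations in \eqref{eq:weighted} and using \eqref{eq:private}, we obtain
\[
\E[c(s)]\ge\rho\,(1-2\delta)-\alpha\sum_{i=1}^n(\omega(i)-1)\,\frac\delta i .
\]
The last sum is a Riemann sum. As $n\to\infty$, it converges to
\[
\int_{\rho^{-1/\delta}}^1(\rho y^\delta-1)\,\frac\delta y\,dy=\rho-1-\ln\rho .
\]
The lemma follows because $\alpha(\rho-1)=\rho$.
\end{proof}

\end{document}
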